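\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{On the Limits of Cooperative Time Synchronization
in Finite Pulse-Connected Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooperative time synchronization is studied in networks of finite density.
Hu and Servetto showed that, at infinite density and without propagation
delay, superposed pulses give all nodes a common zero-crossing. They left
open the evolution of finite networks and the treatment of delay at the
boundary. We give a rule which, for a given geometry and any sufficiently
large finite density, keeps the network synchronized forever with high
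probability. Skews and delays are unknown, and boundary nodes need no extra
information. The mean squared error of the zero-crossings has the optimal
order $1/d$, where a node hears about $d$ others. We then let the number of
hops $L$ across a planar network grow. If nodes time-stamp the centroid of
the received waveform, the best error that can be guaranteed at all times
has order exactly $L^{2/3}/d$. If they measure the centroid against their
own pulse, the order $1/d$ is attained for every $L$, down to the
connectivity scale.
\end{abstract}

\begin{IEEEkeywords}
Cooperation in networks, finite networks, propagation delay, scalability,
time synchronization.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Time Synchronization at Finite Density}

The nodes of a large sensor network need a common time scale in order to
combine measurements or to transmit together. Passing time from one node to
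the next adds an error at every hop. Hu and Servetto~\cite{HS} proposed that
all nodes instead emit the same odd pulse at their estimates of the next
integer time. Their main theorem says that, as the number of nodes $N$ tends
to infinity, the received waveform converges pointwise to a continuous odd
function which changes sign at exactly that time. The zero-crossing can then
be used to predict the next one.

The theorem concerns one round of pulses and assumes that the earlier
crossings were exact. In a finite network they are not, and their errors are
fed back. Two questions are left open in~\cite[Sec.~V-D]{HS}. The first is
what can be achieved for finite $N$, when crossings differ between nodes and
evolve in time. The second is how to handle propagation delay, for which the
solution in~\cite{HS} requires each boundary node to know its own skew and
the displacement of its crossing. Behind both lies the question of
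scalability: can the error be made independent of the number of hops?

\subsection{Earlier Approaches and Their Limits}

\subsubsection{Spatial Averaging}
The closest finite-size result is~\cite{HS2}. It treats one pass through a
layered network in which each node resolves the pulses of all $\bar N$ nodes
of the previous layer, with no delay. The offset variance at hop $k$ contains
a term of order $k^3/\bar N$. General networks are studied there by
simulation.

\subsubsection{Coupled Oscillators}
Convergence results for pulse-coupled oscillators go back to Mirollo and
Strogatz~\cite{MS}, and some allow delay~\cite{NF}. Simeone and
Spagnolini~\cite{SS} study clocks of different frequencies driven by a
weighted average of time differences. Our self-referenced detector is of
their type. Bamieh et al.~\cite{BJMP} show that static local feedback loses
coherence in large planar networks under persistent noise. Their bounds do
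not cover time-varying or nonlinear rules.

\subsubsection{Estimation from Pairwise Measurements}
When every link supplies a separate measurement, least squares offset errors
are effective resistances, and they stay bounded in connected random planar
networks~\cite{GK}. Xiong et al.~\cite{XWSW} give related Cram\'er--Rao
scaling laws. Stankovi\'c et al.~\cite{SSJ} prove convergence of skew
corrections built from increments of time stamps, in the presence of delay
and noise. In our setting a node obtains one number per round from all its
neighbors together, and the signals carry no time stamps.

\subsection{Technique}

Each node keeps its initial estimate of the offset and uses the pulses only
to refine its skew. As in~\cite{SSJ}, a constant delay then drops out. A
zero-crossing, however, is displaced by an amount that also depends on the
spread of the timing errors. We hold this spread constant by adding a dither.
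To cross many hops quickly we use a wave-like averaging recursion, an idea
from accelerated consensus~\cite{O,BL}. The analysis draws on Bahadur's
linearization of sample quantiles~\cite{B}, Nash's heat kernel
argument~\cite{N}, and Le Cam's two-point method~\cite{T}.

\subsection{Contributions and Organization}

Let a node hear about $d$ others, and let the network be about $L$ hops wide.
\begin{itemize}
\item Theorem~\ref{th:delay} answers both questions of~\cite{HS} in the regime
of that paper, where $L$ is fixed and nodes time-stamp zero-crossings. The
mean squared error is $O(1/d)$ at all times, which is optimal. In the steady
state the constant does not depend on $L$.
\item Theorem~\ref{th:self} gives the bound $O(1/d)$ for all $L$, all $d$ and
all times, using a self-referenced detector. Without delay it yields the main
theorem of~\cite{HS} in closed loop, uniformly over the waveform and with
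Gaussian tails.
\item Theorem~\ref{th:stamp} shows that such a bound is false for
time-stamped centroids. The optimal order is then $L^{2/3}/d$.
\end{itemize}
Section~\ref{sec:model} sets up the model and Section~\ref{sec:shape}
describes the mean waveform. Section~\ref{sec:delay} treats a fixed geometry,
Section~\ref{sec:hops} lets the number of hops grow, and
Section~\ref{sec:end} discusses the resulting trade-off. The lemmas are
proved in the appendix.

\section{System Model}\label{sec:model}

\subsection{Clock Model}

As in~\cite{HS}, node $i$ has the clock
\[
c_i(t)=\alpha_i(t-\Delta_i)+\Psi_i(t).
\]
The offset $\Delta_i$ and the skew $\alpha_i\in[\alpha_{low},\alpha_{up}]$ are
unknown, and $0<\alpha_{low}<1<\alpha_{up}$. Each use of a clock suffers an
independent Gaussian jitter with mean zero and variance $\sigma^2>0$. Put
$\sigma_i=\sigma/\alpha_i$. We assume nothing about the distribution of the
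skews, and no node has a perfect clock.

The nodes in~\cite{HS} start from $m\ge2$ readings of common, equally spaced
instants. We use two, and place the origin so that they occur at
$t=\pm1/2$. Let $\bar Y_i$ be their average. Then
\[
\bar Y_i=\alpha_i(a_i-\Delta_i),\qquad a_i\sim N(0,\sigma_i^2/2).
\]
The $a_i$ are independent of one another and of the differences of the
readings.

\subsection{Pathloss and Delay Model}

A square is divided into $L\times L$ cells, each containing between $d$ and
$\Lambda d$ nodes, where $\Lambda$ is a constant. The gains satisfy
$K_{ji}=K_{ij}\in[0,1]$. They are at least $1/\Lambda$ within a cell
(including $i=j$) and between cells sharing a side. They vanish between cells
more than $\Lambda$ cells apart. Define
\[
\cN_j=\{i:K_{ji}>0\},\qquad W_j=\sum_iK_{ji},\qquad w_{ji}=K_{ji}/W_j .
\]
Thus $N\asymp dL^2$, $|\cN_j|\asymp W_j\asymp d$ and $w_{ji}\le\Lambda/d$.

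For example, place $N$ nodes uniformly in the unit square, and let the gain
at distance $x$ be $K(x/R)$, with $K$ continuous, compactly supported and
positive at $0$. By Chernoff's bound the assumptions hold with high
probability, with $L\asymp1/R$ and $d\asymp NR^2$, once $NR^2$ exceeds a large
multiple of $\log N$. This is the connectivity scale~\cite{GuK}.

The delays $D_{ji}\in[0,D]$ are fixed, unknown and otherwise arbitrary. They
need not be symmetric.

\subsection{Synchronization Pulses and Signal Reception}

The pulse $p$ is odd, positive on $(-\tau_{nz},0)$, zero outside
$(-\tau_{nz},\tau_{nz})$, and bounded by one. We assume that it has bounded
variation, in place of the piecewise uniform continuity assumed
in~\cite{HS}. Square, ramp and sinusoidal pulses all qualify.

In phase $n\ge1$, the \emph{pulse-connection function} of node $i$ selects a
local time $U_i(n)$ from its past observations. The pulse is emitted at the
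true time $X_i(n)=\Delta_i+(U_i(n)-\Psi_i)/\alpha_i$. Up to a scale factor,
node $j$ receives
\begin{equation}\label{eq:wave}
A_j(t)=\sum_iw_{ji}\,p\big(t-X_i(n)-D_{ji}\big).
\end{equation}
We keep the idealizations of~\cite{HS}: nodes can listen while transmitting,
there is no receiver noise, and each phase is observed separately from the
others.

Fix a small threshold $\gamma>0$. The \emph{crossing} of a waveform $A$ is
\[
\inf\{t>t_\gamma:A(t)\le0\},\qquad t_\gamma=\inf\{t:A(t)>\gamma\}.
\]
So the detector waits for the threshold before it looks for a zero. Let
$Z_j(n)$ be the crossing of~\eqref{eq:wave}. If there is none, the node uses
the end of its own pulse instead. In either case $Z_j(n)=f_j(X(n))$, where
$f_j$ depends only on the coordinates in $\cN_j$ and
\begin{equation}\label{eq:equiv}
f_j(X+t\one)=f_j(X)+t,\qquad |f_j(X)|\le\|X\|_\infty+D+\tau_{nz}.
\end{equation}

\subsection{Conventions}

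Positive constants $c,C$ may depend on
$p,\sigma,\alpha_{low},\alpha_{up},\Lambda,D,\gamma$, but never on $L,d,j$ or
$n$. Constants $c_L,C_L$ may also depend on $L$. For $v\in\mathbb R^N$ let
\[
\|v\|_N^2=\frac1N\sum_iv_i^2,\qquad [v]=\min_t\|v-t\one\|_N .
\]
We write $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_{L^2}$ for the
root mean square of a random variable. The standard concentration
inequalities that we use are in~\cite{BLM}.

\section{Structure of the Received Signal}\label{sec:shape}

Let $h_s$ be the convolution of $p$ with the $N(0,s^2)$ density. For $s$ in a
compact subset of $(0,\infty)$, $h_s$ and each of its derivatives are
uniformly bounded, both pointwise and in $L^2(\mathbb R)$. The mean waveform
is a mixture of translates of such functions. It has a stable crossing as
soon as the spread of the emission times exceeds the delays.

\begin{lemma}\label{lem:shape}
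Let $0\le D<s_-\le s_+$, $\delta=(s_--D)/2$ and $J=[-\delta,D+\delta]$. There
is $c_0>0$ such that $h_s'(t)\le-c_0$ for $|t|\le D+\delta$ and
$s\in[s_-,s_+]$. For each $0<\gamma\le c_0\delta/2$ there is
$r_0\in(0,c_0\delta/4)$ with the following property. Let $H$ be any convex
combination of functions $h_{s_i}(t-D_i)$ with $s_i\in[s_-,s_+]$ and
$D_i\in[0,D]$. Then:
\begin{itemize}
\item $H'\le-c_0$ on $J$, and $H$ has a single zero $\epsilon$, which lies in
$[0,D]$. It is positive before $\epsilon$ and negative after it.
\item If $\sup|A-H|\le r\le r_0$, then $A$ has a crossing $Z$,
$|Z-\epsilon|\le r/c_0$, and $A>0$ on $[-\delta,Z)$.
\end{itemize}
\end{lemma}

We always take $\gamma$ small enough for the lemma to apply.

No pulse-connection function can make the variance of a crossing smaller than
$c/d$. Indeed, condition on the schedule, so that $X=x+\xi$ with independent
$\xi_i\sim N(0,\sigma_i^2)$. Differentiating the identity
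$\E f_j(x+t\one+\xi)=\E f_j(x+\xi)+t$ gives
$\E[f_j\sum_{i\in\cN_j}\xi_i/\sigma_i^2]=1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:floor}
\Var\big(Z_j(n)\mid U(n)\big)\ge\Big(\sum_{i\in\cN_j}\sigma_i^{-2}\Big)^{-1}
\ge c/d .
\end{equation}
The same bound holds for the difference between the crossings of two nodes
with disjoint neighborhoods.

\section{Time Synchronization with Unknown Delays}\label{sec:delay}

\subsection{The Estimator and the Pulse-Connection Function}

Each node reads its clock at its crossing, obtaining $c_j(Z_j(n))$. Divide the
phases into epochs $I_k=\{n_k,\dots,n_{k+1}-1\}$, where
\[
n_1=1,\qquad T_k=1+\lceil n_k^{9/10}\rceil,\qquad n_{k+1}=n_k+T_k .
\]
The two initial readings form epoch $0$, with $T_0=2$. Let $\hat\alpha_i(k)$
be the least squares slope of the readings of node $i$ in epoch $k-1$. For
$n\in I_k$, the node estimates the $n$th tick of the common clock by
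$\bar Y_i+n\hat\alpha_i(k)$. Denote the corresponding true time by
\[
x_i(n)=a_i+n\hat\alpha_i(k)/\alpha_i .
\]
Put $v_n=12n^2/(T_{k-1}^3-T_{k-1})$, so that $v_n\le Cn^{-7/10}$, and put
$V=\max\{\sup_nv_n,(D\alpha_{up}/\sigma)^2\}$. The pulse-connection function is
\begin{equation}\label{eq:rule}
U_i(n)=\bar Y_i+n\hat\alpha_i(k)
+\text{an independent $N\big(0,(V-v_n)\sigma^2\big)$ dither}.
\end{equation}
All nodes use this same rule. It involves only $\sigma$ and the bounds $D$ and
$\alpha_{up}$.

Set $s_i^2=(V+1)\sigma_i^2$ and $\bar s_i^2=(V+\frac32)\sigma_i^2$.
Lemma~\ref{lem:shape} applies to
\[
H_j(t)=\sum_iw_{ji}h_{\bar s_i}(t-D_{ji}).
\]
Let $\epsilon_j\in[0,D]$ be its zero. This number is deterministic, and it is
$0$ when there is no delay.

\begin{theorem}\label{th:delay}
Let $N\ge N_0(L)$ and let the nodes use~\eqref{eq:rule}. There are an event
$\cE$ with $\Pr(\cE)\ge1-C_L/N$ and a random period $\rho$ with
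$\E[(\rho-1)^2;\cE]\le C_L/N$ such that, for every node $j$ and every $n\ge1$,
\begin{align}
\E\big[(Z_j(n)-n\rho-\epsilon_j)^2;\cE\big]&\le\frac{C+C_Ln^{-3/10}}{d},
\label{eq:main1}\\
\E\big[(x_j(n)-n\rho-a_j)^2;\cE\big]&\le Cn^{-7/10}+\frac{C_Ln^{-3/10}}{d}.
\label{eq:main2}
\end{align}
\end{theorem}

By~\eqref{eq:main1}, all nodes see one equally spaced sequence for all time,
each with a constant lag. By~\eqref{eq:main2}, the lag does not enter their
clocks. The limiting error of a clock is its own initial reading error $a_j$,
wherever the node lies. We need two lemmas for the proof.

\subsection{Response of the Crossings to the Schedule}

Let $G$ have independent coordinates $G_i\sim N(0,s_i^2)$. For
$x\in\mathbb R^N$ define
\[
F_j(x)=\E f_j(x+G),\qquad M_j(t,x)=\sum_iw_{ji}h_{s_i}(t-D_{ji}-x_i).
\]
Primes on $M_j$ denote derivatives in $t$. Note that $\E M_j(t,a)=H_j(t)$.
By~\eqref{eq:equiv}, $F$ is smooth, and its Jacobian satisfies
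$\nabla F(x)\one=\one$ and $\nabla F(x+t\one)=\nabla F(x)$. Call $x$
\emph{regular} if $\|x\|_\infty\le N$ and, for all $j$ and $t$,
\[
|M_j(t,x)-H_j(t)|\le r_0/2,\qquad |M_j'(t,x)-H_j'(t)|\le c_0/2 .
\]
Then $M_j'\le-c_0/2$ on $J$, and $M_j(\cdot,x)$ has a single zero $z_j=z_j(x)$
in $J$.

\begin{lemma}\label{lem:linear}
Let $N\ge N_0(L)$, let $x$ be regular, and let $A_j$ be the waveform produced
by $X=x+G$. Then
\begin{equation}\label{eq:bahadur}
f_j(X)=z_j+\frac{A_j(z_j)}{|M_j'(z_j,x)|}+R_j,\qquad
\|R_j\|_{L^2}\le C_LN^{-2/3}.
\end{equation}
In particular $\E(f_j(X)-z_j)^2\le C/d$. Moreover
$\|\nabla F(x)-Q(x)\|_F\le C_LN^{-1/6}$, where
\[
Q_{ji}(x)=w_{ji}h_{s_i}'(z_j-D_{ji}-x_i)/M_j'(z_j,x).
\]
\end{lemma}

The matrix $Q$ can have negative entries, which come from nodes with large
initial errors. Products of Jacobians contract nevertheless.

\begin{lemma}\label{lem:mix}
Let $N\ge N_0(L)$. There are $r>0$ and $\theta<1$, depending on $L$ but not on
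$N$, and an event $\cE_0$ determined by $a$, with $\Pr(\cE_0)\ge1-C_L/N$, on
which the following hold. Every $a+y$ with $\|y\|_N\le r$ is regular. All
matrices $B,B_1,B_2,\dots$ in the convex hull $\mathcal B$ of
$\{\nabla F(a+y):[y]\le r\}$ satisfy
\[
B\one=\one,\qquad\|Bv\|_\infty\le C_L\|v\|_N,\qquad
[B_m\cdots B_1v]\le C_L\theta^m[v].
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{th:delay}}

\subsubsection{The Recursion}
The least squares slope over $I_k$ has weights
$c_n=12(n-\bar n)/(T_k^3-T_k)$, where $\bar n$ is the midpoint of $I_k$. Write
\[
\hat\alpha_i(k)/\alpha_i=b_i(k)+\zeta_i(k),\qquad
b(1)=\one,\qquad b(k+1)=\sum_{n\in I_k}c_nZ(n).
\]
Here $\zeta(k)$ comes from the reading jitter of epoch $k-1$. It is Gaussian,
and $n\zeta_i(k)$ has variance $v_n\sigma_i^2$ for $n\in I_k$.

Let $\mathcal F_k$ be generated by $a$ and the emission times before epoch
$k$. Then $b(k)$ is $\mathcal F_k$-measurable. The vector $\zeta(k)$ is
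independent of $\mathcal F_k$, since the slope of epoch $k-1$ is first used in
epoch $k$. Collecting $n\zeta(k)$, the dither and the emission jitter in
$G(n)$, we get
\begin{equation}\label{eq:X}
X(n)=a+nb(k)+G(n),\qquad n\in I_k .
\end{equation}
The vectors $G(n)$, $n\in I_k$, are jointly independent of $\mathcal F_k$, and
each has the law of $G$. For $n\ne n'$, the Gaussian pairs $(G_i(n),G_i(n'))$
are independent over $i$ and have a common correlation
$\varrho=\sqrt{v_nv_{n'}}/(V+1)\le Cn_k^{-7/10}$.

Define
\[
\cE_k=\cE_0\cap\{n_{l+1}[b(l)]\le r\text{ for all }l\le k\}\in\mathcal F_k,
\qquad \cE=\bigcap_k\cE_k .
\]
Summation by parts shows that a least squares slope is a convex combination of
successive differences. Also
$F(a+(n+1)b)-F(a+nb)=\int_n^{n+1}\nabla F(a+tb)\,b\,dt$. Hence, on $\cE_k$,
\begin{equation}\label{eq:rec}
b(k+1)=B_kb(k)+e(k),\qquad B_k\in\mathcal B,\qquad
\E[e(k)\mid\mathcal F_k]=0 .
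\end{equation}

By~\eqref{eq:equiv} and Lemma~\ref{lem:linear}, on $\cE_k$ each $Z_j(n)$,
$n\in I_k$, has conditional variance at most $C_L/N$. A function of $G(n)$ and
a function of $G(n')$ have correlation at most $\varrho$ in absolute value.
This is Gebelein's inequality: in the Hermite expansion of the covariance,
terms of degree $m\ge1$ carry the factor $\varrho^m$. Therefore, on $\cE_k$,
\begin{equation}\label{eq:noise}
\E[e_j(k)^2\mid\mathcal F_k]\le\frac{C_L}N
\Big(\sum c_n^2+n_k^{-7/10}\big(\textstyle\sum|c_n|\big)^2\Big)
\le\frac{C_L}N\,n_k^{-5/2},
\end{equation}
because $\sum c_n^2\le CT_k^{-3}$ and $\sum|c_n|\le C/T_k$.

\subsubsection{The Event $\cE$}
Iterate~\eqref{eq:rec} from $[b(1)]=0$. Lemma~\ref{lem:mix},
\eqref{eq:noise} and $n_{k+1}/n_k\to1$ give
\begin{equation}\label{eq:osc}
\big\|[b(k+1)]1_{\cE_k}\big\|_{L^2}
\le\frac{C_L}{\sqrt N}\sum_{l\le k}\theta^{k-l}n_l^{-5/4}
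\le\frac{C_L}{\sqrt N}\,n_k^{-5/4}.
\end{equation}
By Chebyshev's inequality,
$\Pr(\cE_k\setminus\cE_{k+1})\le C_Ln_k^{-1/2}/N$. Comparison with
$\sum_nn^{-s-9/10}$ shows that, for each fixed $s>1/10$,
\begin{equation}\label{eq:tail}
\sum_{l\ge k}n_l^{-s}=O\big(n_k^{1/10-s}\big).
\end{equation}
Since $\cE_1=\cE_0$, it follows that $\Pr(\cE)\ge1-C_L/N$.

\subsubsection{The Common Period}
Let $\bar b(k)$ be the average of the coordinates of $b(k)$. On $\cE_k$,
\[
b(k+1)-\bar b(k)\one=B_k\big(b(k)-\bar b(k)\one\big)+e(k).
\]
By Lemma~\ref{lem:mix}, \eqref{eq:noise} and~\eqref{eq:osc}, each coordinate of
this vector has $L^2$ norm at most $C_LN^{-1/2}n_k^{-5/4}$ on $\cE$. So does
their average $\bar b(k+1)-\bar b(k)$. By~\eqref{eq:tail}, $\bar b(k)$
converges on $\cE$ to a limit $\rho$, and
\begin{equation}\label{eq:rho}
\|(\bar b(k)-\rho)1_\cE\|_{L^2}+\|(b_j(k)-\rho)1_\cE\|_{L^2}
\le C_LN^{-1/2}n_k^{-23/20}.
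\end{equation}
The case $k=1$ bounds $\rho-1$. Since $x_j(n)=a_j+nb_j(k)+n\zeta_j(k)$, we also
obtain~\eqref{eq:main2}.

Finally, put $y=n(b(k)-\bar b(k)\one)$. By~\eqref{eq:equiv} and~\eqref{eq:X},
\[
Z_j(n)-n\rho-\epsilon_j=n(\bar b(k)-\rho)
+\big(f_j(a+y+G(n))-z_j(a+y)\big)+\big(z_j(a+y)-\epsilon_j\big).
\]
The first term is bounded by~\eqref{eq:rho}. On $\cE_k$, the second has
conditional mean square at most $C/d$ by Lemma~\ref{lem:linear}. The third is
at most
\[
(2/c_0)|M_j(\epsilon_j,a+y)|\le C|M_j(\epsilon_j,a)|+C_L\|y\|_N
\]
in absolute value. Here $M_j(\epsilon_j,a)$ has mean zero and variance at most
$\sum_iw_{ji}^2\le\Lambda/d$, and $\|y\|_N=n[b(k)]$ is bounded
by~\eqref{eq:osc}. This proves~\eqref{eq:main1}. \hfill$\bigtriangleup$

\section{Time Synchronization over Many Hops}\label{sec:hops}

\subsection{Motivation and Results}

Theorem~\ref{th:delay} has a transient term and a minimum density that depend
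on $L$. One would like the bound $C/d$ with neither. We decide when this is
possible for receivers that use the \emph{centroid} of the waveform,
\[
\Gamma_j(n)=\frac{\int t^2A_j(t)\,dt}{2\int tA_j(t)\,dt}
=\sum_iw_{ji}X_i(n)+\bar D_j,\qquad \bar D_j=\sum_iw_{ji}D_{ji}.
\]
The identity holds for every pulse, since $\int p=\int t^2p=0$ and
$\int tp\ne0$. The centroid is the weighted form of the sample mean proposed
in~\cite[Sec.~VI-B]{HS} and used in~\cite{HS2}. For the ramp pulse
$p(t)=-t/\tau_{nz}$ and $\gamma<1/2$, it equals the crossing whenever the
arrivals lie in an interval of length $\tau_{nz}/4$. The
bound~\eqref{eq:floor} holds for $\Gamma_j$ with the same proof.

We compare two detectors.
\begin{itemize}
\item A \emph{time-stamping} node reads its clock at the centroid. It obtains
$\ell_j(n)=c_j(\Gamma_j(n))-U_j(n)$.
\item A \emph{self-referenced} node takes the two moments about its own
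emission instant. It obtains $\ell_j(n)=\Gamma_j(n)-X_j(n)$.
\end{itemize}
Both suffer the jitter of all transmitters. The second is an analog comparison
of two waveforms and involves no further clock reading. It is a different
receiver from the one in~\cite{HS}.

\begin{theorem}\label{th:self}
For self-referenced nodes there is a pulse-connection function, depending only
on $\alpha_{low}$, with the following properties for all $L$ and $d$. There is
a random $\rho$ with $\E(\rho-1)^2\le C/N$ such that, for all $j$ and $n$:
\begin{enumerate}
\item[(a)] The errors $(X_i(n)-n\rho)_{i\in\cN_j}$ form a centered Gaussian
vector whose covariance matrix has norm at most $C$. In particular,
\[
\E(\Gamma_j(n)-n\rho-\bar D_j)^2\le C/d .
\]
\item[(b)] If there is no delay, the mean $H(t)=\E A_j(n\rho+t)$ of the
waveform of phase $n$ is smooth, odd and positive for $t<0$. For
$1\le u\le c\sqrt d$, with probability at least $1-2e^{-u^2}$,
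\[
\sup_t|A_j(n\rho+t)-H(t)|+|Z_j(n)-n\rho|\le Cu/\sqrt d .
\]
\end{enumerate}
\end{theorem}

A converse must exclude rules that exploit the separation of phases by sending
the pulses of one phase at unrelated times. A weak condition suffices. Call a
rule \emph{$B$-admissible} if for each $n\le2L^{4/3}$ there is a possibly
random $t_n\in[n/2,2n]$ with
\[
\E(X_j(n)-t_n)^2\le BL^{2/3}\quad\text{for all }j .
\]
This still allows pulses of the same phase to be about $L^{1/3}$ periods
apart. As in~\eqref{eq:wave}, every node emits one pulse in every phase.

\begin{theorem}\label{th:stamp}
Consider time-stamping nodes.
\begin{enumerate}
\item[(a)] There is a pulse-connection function, depending only on $L$ and the
model constants, and a random $\rho$ with $\E(\rho-1)^2\le C/N$, such that for
all $j$ and all even $n$,
\[
\E(\Gamma_j(n)-n\rho-\bar D_j)^2\le CL^{2/3}/d,\qquad
\E(X_j(n)-n\rho)^2\le C(1+L^{2/3}/d).
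\]
For odd $n$ these bounds hold with $L^{2/3}\log(2L)$ in place of $L^{2/3}$. If
$d\ge\log L$, the rule is $C$-admissible.
\item[(b)] Let $L\ge L_0(B)$ and $L^{4/3}\le n\le2L^{4/3}$. For every network
without delay and every $B$-admissible rule, there are skews for which
\[
\max_{j,l}\E(\Gamma_j(n)-\Gamma_l(n))^2\ge c_BL^{2/3}/d ,
\]
where $c_B>0$ depends only on $B$ and the model constants. This holds even if
a central controller, which knows the gains, the offsets and all past
readings, chooses the $U_i(n)$.
\end{enumerate}
\end{theorem}

In (a) the even phases carry the timing signal, and the odd phases serve as
probes.

\subsection{The Pulse-Connection Function}

One construction gives both upper bounds. Let $\kappa=\alpha_{low}/4$, and let
$T_0\ge8$ be a constant power of two. Node $j$ holds a slope $\hat\alpha_j$,
initially the difference of its two readings. Unless stated otherwise it uses
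$U_j(n)=\bar Y_j+n\hat\alpha_j$. For $T=T_0,2T_0,4T_0,\dots$, the phases
$T\le n<2T$ form an epoch, with an integer parameter $1\le q=q_T\le T/8$.
\begin{enumerate}
\item In the first half of the epoch, the node computes the least squares
slope of $\kappa\ell_j(n)$. Let $g_j$ be $T-1$ times this slope.
\item The second half consists of $T/4$ pairs $(n,n+1)$ with $n$ even. Form
blocks $s=0,\dots,2q-1$ of $\lfloor T/(8q)\rfloor$ pairs each, ignoring any
remainder. Start with $u_{j,0}=u_{j,-1}=0$. In block $s$, add the \emph{probe}
$2u_{j,s}-u_{j,s-1}$ to $U_j$ in the odd phases. Then set
\[
u_{j,s+1}=2u_{j,s}-u_{j,s-1}+g_j
+\text{block average of }\kappa\big(\ell_j(n+1)-\ell_j(n)\big).
\]
\item At the end of the epoch, add
$T^{-1}q^{-2}\sum_{s,s'=1}^qu_{j,s+s'}$ to $\hat\alpha_j$.
\end{enumerate}

\subsection{The Effect of One Epoch}

These operations are linear. For the analysis we divide every quantity held by
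node $j$ by $\alpha_j$, and we put $\beta_j=\hat\alpha_j/\alpha_j$. Then
\[
X(n)=x(n)+\xi(n),\qquad x(n)=a+n\beta+\text{probe},
\]
where $\xi(n)$ is the emission jitter. The vector with coordinates
$\kappa\ell_j(n)/\alpha_j$ equals
\begin{equation}\label{eq:obs}
-\cL x(n)+\nu(n)+\text{a vector that does not depend on }n .
\end{equation}
The delays enter only the last term. Writing $\eta(n)$ for the reading jitter
in these units, we have
\[
\begin{array}{lllll}
\text{time-stamping:}&\cL=\kappa(I-w),&\nu=\kappa(w\xi+\eta),&
\pi_j=W_j/d,&m(\mu)=1;\\[2pt]
\text{self-referenced:}&\cL=\kappa\,\mathrm{diag}(\alpha)^{-1}(I-w),&
\nu=-\cL\xi,&\pi_j=\alpha_jW_j/d,&m(\mu)=\mu^2 .
\end{array}
\]
The last two columns are definitions. In both cases $\pi_j\asymp1$, and $\cL$
is self-adjoint for $\langle u,v\rangle=\sum_j\pi_ju_jv_j$, with spectrum in
$[0,1/2]$. Its kernel consists of the constant vectors. Let $\|\cdot\|_\pi$ be
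the associated norm and $\bar v$ the $\pi$-weighted mean of $v$.

For a centered random vector $v$ and a function $S\ge0$ on $[0,1/2]$, write
\[
v\preceq S\quad\text{if}\quad
\E\langle f,v\rangle^2\le\langle f,S(\cL)f\rangle\text{ for all }f .
\]
Then $\Phi(\cL)v\preceq\Phi^2S$ for any real function $\Phi$. Bounds add for
independent vectors, and they add up to a factor of two for any two vectors.
We have $\nu(n)\preceq Cm$. Thus the noise of the self-referenced detector is
small in the modes that vary slowly across the network.

\begin{lemma}\label{lem:spec}
The least positive eigenvalue $\mu_1$ of $\cL$ satisfies $\mu_1\asymp L^{-2}$.
If $v\preceq S$, with $S$ nonincreasing on $(0,1/2]$, then for $f$ supported in
a neighborhood $\cN_j$,
\[
\E\langle f,v\rangle^2\le C\,\mathcal I(S)\|f\|_\pi^2,\qquad
\mathcal I(S)=\frac{S(0)}{L^2}+\int_0^{1/2}S(\mu)\,d\mu .
\]
Also $\E(wv)_j^2\le C\mathcal I(S)/d$ and
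$\E v_j^2\le C\mathcal I(S)/d+C\sup_\mu\mu^2S(\mu)$.
\end{lemma}

Put $\psi_q(\mu)=\min\{1,(q^2\mu)^{-2}\}$. Then $\int\psi_q\le2q^{-2}$ and
$\mu^2\psi_q\le q^{-4}$.

\begin{lemma}\label{lem:epoch}
An epoch replaces $\beta$ by $\Phi(\cL)\beta+\chi$, where $\chi$ is centered
Gaussian and independent of the earlier epochs, and
\[
\Phi(0)=1,\qquad|\Phi(\mu)|\le\min\Big\{1,\frac4{q^2\mu}\Big\},\qquad
\chi\preceq\frac{Cq^4}{T^3}\,m\psi_q .
\]
Each probe has the form $T\Phi_1(\cL)\beta+\chi_1$, where $\Phi_1(0)=0$,
$|\Phi_1|\le6$, and $\chi_1$ is centered Gaussian with
\[
\chi_1\preceq Cm\Upsilon,\qquad
\Upsilon(\mu)=\frac{q^4}T\psi_q(\mu)
+\frac qT\min\Big\{q^3,\frac q\mu,\frac1{\mu^2}\Big\}.
\]
\end{lemma}

Initially $\beta-\one\preceq C$. Hence, during epoch $T$, we have
$\beta-\bar\beta\one\preceq S_T1_{\mu>0}$, where
\begin{equation}\label{eq:S}
S_{T_0}=C,\qquad S_{2T}=\Phi^2S_T+Cq^4T^{-3}m\psi_q .
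\end{equation}
The finitely many phases $n<T_0$ satisfy all the bounds below trivially.

\subsection{Proof of Theorem~\ref{th:self}}

Take $T_0=8$ and $q=T/8$. Since $m(0)=0$, the mean $\bar\beta$ never changes.
Call it $\rho$. It depends only on the initial readings, and
$\E(\rho-1)^2\le C/N$.

The last term in~\eqref{eq:S} is at most $CT^{-3}$. Using $|\Phi|\le1$ gives
$S_T\le C$ for all $T$. One more application of~\eqref{eq:S} gives
$S_T\le C(\psi_T+T^{-3})$. Also $m\Upsilon\le C$. For $T\le n<2T$ it follows
that
\[
X(n)-n\rho\one=a+\xi(n)+n(\beta-\rho\one)+\text{probe}
\ \preceq\ C\big(1+T^2\psi_T1_{\mu>0}\big).
\]
The value of $\mathcal I$ on the right-hand side is at most $C$.
Lemma~\ref{lem:spec} proves (a).

For (b), each $X_i(n)-n\rho$ is centered Gaussian with variance between
$\sigma_i^2$ and $C$. So $H$ is smooth and odd, and Lemma~\ref{lem:shape}
applies to it with $D=0$. It suffices to bound the distance between the
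waveform and $H$. Put $y=x(n)-n\rho\one$, which is independent of $\xi(n)$, and
let $M(t)=\sum_iw_{ji}h_{\sigma_i}(t-y_i)$.

Given $y$, the waveform $A_j(n\rho+t)$ is a sum of independent terms with mean
$M(t)$. Since $p$ has bounded variation, $\sup_t|A_j(n\rho+t)-M(t)|$ is at most
$C$ times the largest deviation of the weighted empirical distribution function
of the emission times from its mean. After symmetrizing and ordering these
times, that deviation becomes a maximal partial sum of the $w_{ji}$ with
independent signs. By Doob's inequality its expectation is at most
$C(\sum_iw_{ji}^2)^{1/2}\le C/\sqrt d$. Changing one emission time changes the
waveform by at most $2w_{ji}$. The bounded differences inequality now gives
$\sup_t|A_j(n\rho+t)-M(t)|\le Cu/\sqrt d$, except with probability $e^{-u^2}$.

By (a), the covariance of $(y_i)_{i\in\cN_j}$ has bounded norm. The Gaussian
Poincar\'e inequality therefore gives
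\[
\E\sup_t|M-H|^2\le\int\big(\Var M(t)+\Var M'(t)\big)dt
\le C\sum_iw_{ji}^2\int\big((h_{\sigma_i}')^2+(h_{\sigma_i}'')^2\big)\le\frac Cd .
\]
The supremum is a $C/\sqrt d$-Lipschitz function of $(y_i)_{i\in\cN_j}$. By
Gaussian concentration it is at most $Cu/\sqrt d$, except with probability
$e^{-u^2}$. For $u\le c\sqrt d$ the total deviation is at most $r_0$, and
Lemma~\ref{lem:shape} bounds the crossing. \hfill$\bigtriangleup$

\subsection{Proof of Theorem~\ref{th:stamp}}

\subsubsection{Achievability}
Put $T_*=L^{4/3}$ and
\[
q_T=\Big\lceil C_0\min\big\{L,\ \max(T^{1/2},L^{-1/6}T^{7/8})\big\}\Big\rceil .
\]
For $T\ge T_*$ this equals $\lceil C_0L\rceil$. Since $\mu_1\ge cL^{-2}$, we
can choose $C_0\ge1$ so that $|\Phi|\le1/4$ on the positive spectrum for these
$T$. Since $q_T\le\lceil C_0T^{3/4}\rceil$ always, we can then choose $T_0$ so
that $q_T\le T/8$. Summing geometric series over the epochs gives
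\begin{equation}\label{eq:sum}
\sum_{T'\ge T}q_{T'}^4/T'^3\le C\min\{1,(T_*/T)^3\}.
\end{equation}

By Lemma~\ref{lem:epoch}, $\bar\beta$ has independent centered increments of
variance at most $Cq^4/(T^3N)$. So it converges to a limit $\rho$, with
$\E(\rho-1)^2\le C/N$. During epoch $T$,
\[
\E(\bar\beta-\rho)^2\le CN^{-1}\min\{1,(T_*/T)^3\}.
\]
By~\eqref{eq:S} and~\eqref{eq:sum}, $S_T\le C$. One more step gives
$S_T\le C\psi_{q_T}$, because $q_{2T}\asymp q_T$. For $T\ge T_*$ we have
$S_{2T}\le S_T/16+C(T_*/T)^3\psi_q$ on the positive spectrum. By induction,
$S_T\le C(T_*/T)^3\psi_q$ there.

Put $\tilde T=\min(T,T_*)$. For even $n$ in epoch $T$, these bounds combine to
\[
X(n)-n\rho\one\preceq S:=C(1+\tilde T^2\psi_q).
\]
The choice of $q$ ensures that $\tilde T\le L^{1/3}q$ and $\tilde T\le q^2$.
Hence $\mathcal I(S)\le CL^{2/3}$ and $\mu^2S\le C$, and Lemma~\ref{lem:spec}
gives the two stated bounds.

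For odd $n$ we must add $C\Upsilon$ to $S$. We have $\mu^2\Upsilon\le C$. Since
$q\le C\min(L,T^{3/4})$,
\[
\mathcal I(\Upsilon)\le C(q^2/T)\log(2q)\le CL^{2/3}\log(2L).
\]
This gives the bounds for odd $n$. Finally, if $d\ge\log L$ and $n\le2T_*$,
then $\E(X_j(n)-n)^2\le CL^{2/3}+Cn^2/N\le CL^{2/3}$. So the rule is admissible
with $t_n=n$.

\subsubsection{Converse}
Let all offsets be zero. By Lemma~\ref{lem:spec}, $I-w$ has an eigenvector
$\phi$ with eigenvalue $0<\mu\le CL^{-2}$. Scale it to have Euclidean norm
$\varepsilon$, a small constant. It is $\pi$-orthogonal to $\one$, so
\begin{equation}\label{eq:phi}
[\phi]\ge c\varepsilon/\sqrt N,\qquad
\sum_{j,i}w_{ji}(\phi_i-\phi_j)^2\le C\mu\varepsilon^2 .
\end{equation}
We compare two hypotheses. Under $P_0$ all skews equal $1$. Under $P_1$ they
are $\alpha_i=1/(1+\phi_i)$, which is in the allowed range for small
$\varepsilon$.

We first show that the readings before phase $n$ cannot distinguish the two.
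Given the past and the controller's random choices, $U=U(t)$ is known. Under
$P_1$ the readings of phase $t$ are then Gaussian with mean $\tilde wU$ and
covariance $\sigma^2(I+\tilde w\tilde w^{\mathsf T})$, where
\[
\tilde w_{ji}=w_{ji}\frac{1+\phi_i}{1+\phi_j}.
\]
Under $P_0$ the same holds with $w$ in place of $\tilde w$. Both matrices have
bounded row and column sums, so both covariances lie between $\sigma^2I$ and
$CI$. The conditional relative entropy is thus at most
$C\|(\tilde w-w)U\|_2^2+C\|\tilde w-w\|_F^2$. The second term is at most
$C\mu\varepsilon^2$ by~\eqref{eq:phi}. For the first term, note that
\[
(1+\phi_j)\big((\tilde w-w)U\big)_j
=-\mu\phi_jU_j+\sum_iw_{ji}(\phi_i-\phi_j)(U_i-U_j).
\]
Let constants now depend on $B$, but not on $\varepsilon$. Under $P_0$, $U$
differs from $X(t)$ only by jitter. Admissibility gives
$\E_0U_j^2\le C(t^2+L^{2/3})$ and $\E_0(U_i-U_j)^2\le CL^{2/3}$. The initial
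readings contribute $C\varepsilon^2$. By Jensen's inequality and the chain
rule, the relative entropy of $P_0$ from $P_1$, for everything that determines
$U(n)$, is at most
\[
C\varepsilon^2\big(1+\mu^2n^3+\mu nL^{2/3}\big)\le C\varepsilon^2 .
\]
Fix $\varepsilon$ so that, by Pinsker's inequality, the two laws of $U(n)$ are
within $1/10$ in total variation.

Now let $U=U(n)$. The conditional mean of $\Gamma(n)$ is $y_0=wU$ under $P_0$.
Under $P_1$ it is $y_1=wU+w(\phi\circ U)$, where $\circ$ is the coordinatewise
product. Both are functions of $U$, and
\[
y_1-y_0=t_n(1-\mu)\phi+w\big(\phi\circ(U-t_n\one)\big).
\]
Under $P_0$, the $\|\cdot\|_N$ norm of the last term has mean square at most
$CL^{2/3}\varepsilon^2/N$. On the other hand, $t_n\ge n/2\ge L^{4/3}/2$. So for
$L\ge L_0(B)$, with $P_0$-probability at least $9/10$,
\[
[y_1-y_0]\ge2r,\qquad r=c\varepsilon n/\sqrt N .
\]
On this event $[y_0]\ge r$ or $[y_1]\ge r$. Therefore
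$P_0([y_0]\ge r)+P_1([y_1]\ge r)\ge4/5$. By conditional Jensen,
$\E\big([\Gamma(n)]^2\big)\ge2r^2/5$ under one of the hypotheses. Since
$[v]^2=\frac1{2N^2}\sum_{j,l}(v_j-v_l)^2$, some pair $j,l$ satisfies
\[
\E(\Gamma_j(n)-\Gamma_l(n))^2\ge\tfrac45r^2\ge c_BL^{2/3}/d ,
\]
where we used $n\ge L^{4/3}$ and $N\le\Lambda dL^2$. \hfill$\bigtriangleup$

\section{Conclusions}\label{sec:end}

\subsection{The Trade-Off Between Density and Distance}

For comparison, consider the extrapolation rule of~\cite{HS} with two past
readings, applied to time-stamped centroids without delay. In a mode of $w$
with eigenvalue $\lambda$, it reads
\[
X(n+1)=\lambda\big(2X(n)-X(n-1)\big)+\xi(n+1)+\text{reading noise}.
\]
For $0<\lambda<1$, the squared impulse response of this recursion sums to
$(1+\lambda)/((1-\lambda)^2(1+3\lambda))$. This is of order $L^4$ in the
slowest nonconstant mode. The steady-state mean squared disagreement is
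therefore at least of order $L^4/N\asymp L^2/d$. In the constant mode, the
jitter alone produces a wander of variance $\asymp n^3/N$.

Now take $N$ random nodes of range $R$ in the unit square. For the error to
vanish, that rule needs $R\gg N^{-1/4}$. By Theorem~\ref{th:stamp}, the best
admissible time-stamping rule has vanishing worst-time error in its timing
phases if and only if $R\gg N^{-3/8}$. By Theorem~\ref{th:self},
self-referenced nodes need only $R\ge C\sqrt{(\log N)/N}$. In that range,
without delay, all $N$ crossings of any given phase lie within
$C\sqrt{(\log N)/d}$ of one another with high probability.

\subsection{Future Work}

The exponent $2/3$ is proved for centroids. For time-stamped crossings of a
general pulse we have not determined how $C_L$ and $N_0(L)$ grow. The converse
does not cover nodes that vary their amplitudes or fall silent. Our rules also
rely on two features of the model of~\cite{HS}, namely constant skews and
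noiseless reception. Drifting skews would limit the length of an epoch, and
receiver noise would weaken the advantage of the self-referenced detector.

\appendix

{\bf Proof of Lemma~\ref{lem:shape}.}
Let $\varphi_s$ be the $N(0,s^2)$ density. Since $p$ is odd,
\[
h_s(t)=-2\varphi_s(t)g(t),\qquad
g(t)=\int_0^{\tau_{nz}}p(-u)e^{-u^2/2s^2}\sinh(tu/s^2)\,du .
\]
So $h_s(t)$ has the sign of $-t$. We have $g'>0$, and $g(t)\le tg'(t)$ for
$t\ge0$. Hence, for $0\le t<s$,
\[
h_s'=-2\varphi_s\,(g'-tg/s^2)\le-2\varphi_s\,g'\,(1-t^2/s^2)<0 .
\]
As $h_s'$ is even, compactness gives $c_0$. Thus $H'\le-c_0$ on $J$. Also $H>0$
on $(-\infty,0)$ and $H<0$ on $(D,\infty)$. This proves the first item.

We have $H(-\delta)\ge c_0\delta\ge2\gamma$. Uniformly in $H$, there are $t_0$
and $c'>0$ such that $H\le\gamma/2$ on $(-\infty,-t_0]$ and $H\ge c'$ on
$[-t_0,-\delta]$. Take $r_0<\min(\gamma/2,c')$. Then
$t_\gamma\in[-t_0,-\delta]$. Moreover $A>0$ on $[-t_0,\epsilon-r/c_0)$ and $A<0$
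on $(\epsilon+r/c_0,D+\delta]$. The second item follows.
\hfill$\bigtriangleup$

\medskip
{\bf Proof of Lemma~\ref{lem:linear}.}
Drop the index $j$. Let $\hat P$ put mass $w_i\le C_L/N$ at $X_i+D_i$, and let
$P=\E\hat P$, which has a bounded density. Put $\eta=\sqrt{(\log N)/N}$. Cut
the line into $N$ intervals of $P$-mass $1/N$, and apply Bernstein's inequality
to each union of consecutive intervals. By monotonicity, with probability at
least $1-N^{-10}$,
\[
|\hat P(I)-P(I)|\le C_L\big(\eta\sqrt{P(I)}+\eta^2\big)
\quad\text{for all intervals }I .
\]
The pulse is a difference of bounded monotone functions. Each of these is a
constant plus an integral of indicators of half-lines. Hence on this event
$W=A-M$ satisfies
\[
|W(t)|\le C_L\eta,\qquad|W(t)-W(t')|\le C_L\big(\eta|t-t'|^{1/2}+\eta^2\big).
\]
For large $N$, Lemma~\ref{lem:shape} shows that the crossing $Z$ lies in the
interior of $J$, with $A>0$ on $[-\delta,Z)$. Since $M'\le-c_0/2$ on $J$, we
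get $|Z-z|\le C_L\eta$. For $|t-Z|\le\eta$,
\[
A(t)=A(z)+M'(z)(t-z)+O_L(\eta^{3/2}).
\]
The left side is positive just before $Z$, and nonpositive at $Z$ or at points
tending to $Z$. So $|A(z)+M'(z)(Z-z)|\le C_L\eta^{3/2}$, and
$|R|\le C_LN^{-2/3}$ on our event. By~\eqref{eq:equiv}, $\E R^4\le CN^4$. The
complementary event thus contributes at most $CN^{-3}$ to $\E R^2$. This
proves~\eqref{eq:bahadur}.

The variable $A(z)$ is centered, with variance at most $\Lambda/d$. For
$N\ge N_0(L)$ we have $\E R^2\le1/d$. Hence $\E(f_j-z_j)^2\le C/d$.

Finally, $\partial_iF_j=\E[f_jG_i]/s_i^2$. Substitute~\eqref{eq:bahadur} and
integrate by parts in the middle term. This gives
$\partial_iF_j=Q_{ji}+\E[R_jG_i]/s_i^2$. By Bessel's inequality,
$\sum_i(\E[R_jG_i]/s_i)^2\le\E R_j^2$. Summing over $j$ gives
$\|\nabla F-Q\|_F^2\le C_LN^{-1/3}$. \hfill$\bigtriangleup$

\medskip
{\bf Proof of Lemma~\ref{lem:mix}.}
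Define
\[
\tilde P_{ji}=\frac{w_{ji}h_{s_i}'(\epsilon_j-D_{ji}-a_i)}{H_j'(\epsilon_j)},
\qquad
P_{ji}=\E\tilde P_{ji}
=\frac{w_{ji}h_{\bar s_i}'(\epsilon_j-D_{ji})}{H_j'(\epsilon_j)},\qquad
\Xi=\tilde P-P .
\]
All entries are $O_L(1/N)$, so these matrices have operator norms $O_L(1)$. By
Lemma~\ref{lem:shape}, $P$ is stochastic and $P_{ji}\ge cw_{ji}$. Following a
path of cells shows that every entry of $P^{2L}$ is at least $c_L/N$. Hence
$P^{2L}$ contracts $\max v-\min v$ by a factor $1-c_L$. Since
$\|\tilde Pv\|_\infty\le C_L\|v\|_N$, there is $m_0=m_0(L)$ such that
\begin{equation}\label{eq:doeblin}
[P^{m_0-1}\tilde Pv]\le\|v\|_N/4\quad\text{for all }v .
\end{equation}

Let $\cE_0$ be the event that $\|a\|_\infty\le N/2$, that
$\|\Xi\tilde P\|_F\le r$, and that $g_j=M_j(\cdot,a)-H_j$ satisfies
$\sup|g_j|+\sup|g_j'|\le r$ for all $j$. We check that it has probability
$1-O_L(1/N)$ for each fixed $r>0$. The first condition is a Gaussian tail
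bound. For the second, column $i$ of $\tilde P$ depends only on $a_i$. Given
$a_l$, the terms $i\ne l$ in
$(\Xi\tilde P)_{jl}=\sum_i\Xi_{ji}\tilde P_{il}$ are independent and centered,
and every term is $O_L(N^{-2})$. So $\E\|\Xi\tilde P\|_F^2\le C_L/N$, and
Markov's inequality applies. For the third, independence and
$\sup g^2\le\int(g^2+g'^2)$ give $\E(\sup|g_j|+\sup|g_j'|)\le C_L/\sqrt N$. Each
$a_i$ affects this quantity by at most $C_L/N$. By bounded differences, the
failure probability is exponentially small in $N$.

Work on $\cE_0$ and let $\|y\|_N\le r$. The constants below do not depend on
$r$. Replacing $a$ by $a+y$ changes $M_j$ and $M_j'$ by at most
$C\sum_iw_{ji}|y_i|\le C_Lr$. So for small $r$, $a+y$ is regular and
$|z_j-\epsilon_j|\le C_Lr$. It follows that
\[
|Q_{ji}(a+y)-\tilde P_{ji}|\le C_L(r+|y_i|)/N .
\]
By Lemma~\ref{lem:linear}, $\|B-\tilde P\|_F\le C_Lr$ for all $B\in\mathcal B$
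once $N\ge r^{-6}$. The rows of $\nabla F(a+y)$ have Euclidean norm at most
$C_L/\sqrt N$, by Bessel's inequality and the variance bound of
Lemma~\ref{lem:linear}. This gives $\|Bv\|_\infty\le C_L\|v\|_N$.

For $m\ge2$ we have $\tilde P^m=P\tilde P^{m-1}+(\Xi\tilde P)\tilde P^{m-2}$.
Therefore any product of $m_0$ matrices of $\mathcal B$ is within $C_Lr$ of
$P^{m_0-1}\tilde P$ in operator norm. Fix $r$ so that this is at most $1/4$.
The product fixes $\one$, so by~\eqref{eq:doeblin} it contracts $[\,\cdot\,]$ by
a factor $1/2$. Take $\theta=2^{-1/m_0}$. \hfill$\bigtriangleup$

\medskip
{\bf Proof of Lemma~\ref{lem:spec}.}
For both detectors,
\[
\mathcal D(v):=\langle v,\cL v\rangle
=\frac\kappa{2d}\sum_{i,j}K_{ji}(v_i-v_j)^2 .
\]
Up to constants, the pairs inside a cell control the sum of squared deviations
from the cell average. The pairs in two adjacent cells control $d$ times the
squared difference of their averages. Now apply the Poincar\'e inequality of a
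rectangular grid to the cell averages. On a rectangle of cells with sides at
most $2r$, the sum of squared deviations of $v$ from its average is at most
$Cr^2$ times the part of $\mathcal D(v)$ inside the rectangle. Taking the whole
square gives $\mu_1\ge cL^{-2}$. Taking $v_i$ to be the column number of the
cell of $i$ gives $\mu_1\le CL^{-2}$ (which is trivial for $L=1$).

If $\bar v=0$, then for every real $r\ge1$,
\begin{equation}\label{eq:nash}
\|v\|_\pi^2\le Cr^2\mathcal D(v)+\frac C{dr^2}\Big(\sum_i\pi_i|v_i|\Big)^2 .
\end{equation}
For $r\le L$ this follows by cutting the square into rectangles with sides
between $\lfloor r\rfloor$ and $2\lfloor r\rfloor$. For $r>L$ it follows from
the bound on $\mu_1$.

Let $f$ be supported in $\cN_j$, with $\|f\|_\pi=1$. Put
$v_t=e^{-t\cL}(f-\bar f\one)$ and $u(t)=\|v_t\|_\pi^2\le1$. The semigroup is
Markov and preserves $\pi$, so $\sum_i\pi_i|v_{t,i}|\le C\sqrt d$. Thus
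\eqref{eq:nash} gives $u\le C_1r^2\mathcal D(v_t)+C_1/r^2$ with $C_1\ge1$.
Choosing $r^2=2C_1/u$ yields $u'=-2\mathcal D(v_t)\le-cu^2$, and hence
$u(t)\le C/t$. The spectral measure of $f$ therefore gives $(0,s]$ mass at most
$e^2u(1/s)\le Cs$. Its mass at $0$ is at most $Cd/N\le CL^{-2}$. Integrating $S$
against this measure proves the bound on $\E\langle f,v\rangle^2$.

The choice $f_i=w_{ji}/\pi_i$ bounds $\E(wv)_j^2$. The last claim follows from
$|v_j|\le|(wv)_j|+C|(\cL v)_j|$ and $\cL v\preceq\mu^2S$.
\hfill$\bigtriangleup$

\medskip
{\bf Proof of Lemma~\ref{lem:epoch}.}
Slopes and differences remove the constant term in~\eqref{eq:obs}. Step 1 gives
$g=-(T-1)\cL\beta+\nu_0$, with $\nu_0\preceq Cm/T$. Put $v_s=T\beta+u_s$. Step 2
becomes
\[
v_{s+1}=(I-\cL)(2v_s-v_{s-1})+\nu_0+\nu_{s+1},\qquad v_0=v_{-1}=T\beta .
\]
The vectors $\nu_0,\dots,\nu_{2q}$ come from disjoint sets of phases. They are
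independent centered Gaussians, and $\nu_s\preceq Cmq/T$ for $s\ge1$.

Fix an eigenvalue $\mu\in(0,1/2]$. The case $\mu=0$ follows by continuity, as
all coefficients are polynomials in $\mu$. The characteristic roots are $\omega$
and $\bar\omega$, where
\[
\omega=1-\mu+\mathrm i\sqrt{\mu(1-\mu)},\qquad|\omega|^2=1-\mu,\qquad
|1-\omega|^2=\mu .
\]
Put $\iota_s=\operatorname{Im}(\omega^s)/\operatorname{Im}\omega$ and
$\Sigma_s=\sum_{l=1}^s\iota_l=(1-\operatorname{Re}\omega^s)/\mu$. The solution is
\[
v_s=(\operatorname{Re}\omega^s)\,T\beta+\Sigma_s\nu_0
+\sum_{l=1}^s\iota_{s-l+1}\nu_l .
\]
We have $\iota_s^2\le\min\{s^2,(1-\mu)^{s-1}/\mu\}$. For $s\le2q$ it follows that
\[
|\Sigma_s|\le\min\{s^2,2/\mu\}\le4q^2\sqrt{\psi_q},\qquad
\sum_{l\le s}\iota_l^2\le8\min\{q^3,q/\mu,\mu^{-2}\}.
\]
These bounds prove the claim about the probes $2u_s-u_{s-1}$.

Step 3 replaces $T\beta$ by $\sum_sc_sv_s$, where the triangular weights $c_s$
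sum to one and have total variation $2/q$. The multiplier of $\beta$ is
\[
\Phi=\operatorname{Re}\Big[\Big(\frac1q\sum_{s=1}^q\omega^s\Big)^2\Big].
\]
It satisfies the stated bounds because $|\omega|\le1$ and $|1-\omega|^2=\mu$.
The coefficient of $\nu_0$ is at most $4q^2\sqrt{\psi_q}$ in absolute value. By
summation by parts, that of each $\nu_l$ with $l\ge1$ is at most
$8q\sqrt{\psi_q}$. Hence
\[
T\chi\preceq Cm\psi_q\Big(\frac{q^4}T+2q\cdot q^2\cdot\frac qT\Big),
\]
which is the bound on $\chi$. \hfill$\bigtriangleup$

\end{document}
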